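\documentclass[12pt]{extarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\PP{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\Res}{Res}

\title{\bf Positive Geometries from Cluster Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We prove Lam's conjecture that every locally acyclic cluster variety of full rank has a compactification in which its positive part is a simplex-like positive geometry. All proper faces can be taken to be toric. More generally, for any upper cluster algebra of full rank, such a compactification exists if and only if the positive part is closed in the real locus. For smooth cluster varieties we also determine the combinatorial rank and the canonical forms of all regions.
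\end{abstract}

\section{Introduction}

The nonnegative Grassmannian is a founding example of positive geometry \cite{ABL}. The complement of its boundary divisors is a cluster variety, and its canonical form is the wedge product of $\dlog x_i$ over the variables in any cluster. Every cluster variety has such a form, and every cluster variety has a positive part. What a general cluster variety lacks is a boundary.

Finding the boundary is the first step in the workflow that Sturmfels and Telen \cite[Section 6]{ST} propose for recognizing positive geometries. They carry out that workflow for cubic surfaces and their moduli space. Lam conjectured that a suitable boundary exists for all locally acyclic cluster varieties of full rank \cite[Conjecture 1]{Lam}. The next conjecture in his survey concerns the amplituhedron, and its case $m=2$ was recently settled for generic data in \cite{KPS}. We prove the conjecture on cluster varieties, using the original recursive definition of positive geometry. All terms are explained in Section \ref{sec:guide}.

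\begin{thm}\label{thm:lam}
Let $Y$ be a locally acyclic cluster variety of full rank, with positive part $Y_{>0}$ and volume form $\Omega$. There is a real projective variety $X$, containing $Y$ as a dense open subset, such that the closure $X_{\geq 0}$ of $Y_{>0}$ in $X_\R$ is a normal simplex-like positive geometry with the following properties.
\begin{enumerate}
\item The interior of $X_{\geq 0}$ is $Y_{>0}$, and the algebraic boundary of $X_{\geq 0}$ is $X\backslash Y$.
\item The canonical form of $X_{\geq 0}$ is $\Omega$.
\item Every proper face is the nonnegative part of a normal projective toric variety.
\end{enumerate}
\end{thm}

Lam asks that each face compactify a cluster variety and its positive part. Property 3 gives this, because a torus is a cluster variety in which all variables are frozen. The theorem applies, for instance, to the braid varieties of all simple groups \cite{CGGLSS}.

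A cubic surface will be our running example. The exchange relations $x_1x_1'=1+x_2^2$ and $x_2x_2'=1+x_1^2$ define a cluster variety with infinitely many clusters, namely
\begin{equation}\label{eq:cubic}
Y\,=\,\{\,(x_1,x_2,z)\in\C^3\,:\,x_1x_2z=1+x_1^2+x_2^2\,\}.
\end{equation}
Its closure in $\PP^3$ adds three lines, and these bound $Y_{>0}$. For surfaces the faces are segments and points, so property 3 is no issue. The difficulty begins in dimension three.

Local acyclicity enters our proof only through one topological consequence. That consequence is also necessary, so we obtain a complete answer for full rank.

\begin{thm}\label{thm:closed}
Let $Y$ be the spectrum of an upper cluster algebra of full rank, not assumed to be finitely generated. The following are equivalent.
\begin{enumerate}
\item[\rm (a)] The positive part $Y_{>0}$ is closed in the real locus $Y_\R$.
\item[\rm (b)] $Y$ has a compactification that makes $Y_{>0}$ a positive geometry with property 1 above.
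\item[\rm (c)] $Y$ has a compactification with all the properties in Theorem \ref{thm:lam}.
\end{enumerate}
\end{thm}

The closest earlier result is due to Gross, Hacking, Keel and Kontsevich. They construct compactifications with toric boundary components from generic polytopes \cite[Theorem 8.44, arXiv version]{GHKK}. Our choice of boundary divisors is of the same kind as theirs. Their construction uses theta functions, and it yields a compactification of $Y$ when the full Fock--Goncharov conjecture holds. They prove that conjecture, for example, in the presence of a maximal green sequence. In such cases the complex variety $X$ is essentially available from their work. We know of no published proof of the Fock--Goncharov conjecture for all locally acyclic cluster algebras.

Our argument uses no canonical basis. It starts from the toric models of Gross, Hacking and Keel \cite{GHK} and applies the minimal model program. Related Fano type compactifications were built by Enwright, Francone, Moraga and Spink \cite{EFMS}. The new ingredient is Lemma \ref{lem:sign}, which plays the skew-symmetry of the exchange matrix against the symmetry of intersection numbers. We do not claim that $X$ is smooth, and we do not study the homeomorphism type of $X_{\geq 0}$.

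The article is organized as follows. Section \ref{sec:guide} collects definitions and the results that we quote. Section \ref{sec:closed} examines condition (a). In Section \ref{sec:poly} we construct $X$ from a polytope, and in Section \ref{sec:toric} we show that its boundary divisors are toric. Section \ref{sec:faces} passes to real points and proves both theorems. Section \ref{sec:regions} completes the workflow of \cite{ST}.

\section{Guide and Glossary}\label{sec:guide}

Varieties are complex unless stated otherwise. A subscript $\R$ denotes the set of real points.

\subsection*{Cluster Algebras}
Fix a seed with variables $x_1,\ldots,x_n$, where $n\geq1$. The first $r$ variables are mutable. The others are frozen, and they are inverted. The exchange matrix $(b_{jk})$ is an integer $n\times r$ matrix with columns $b_1,\ldots,b_r$. It is \emph{skew-symmetrizable}: there are $d_1,\ldots,d_r>0$ with
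\begin{equation}\label{eq:skew}
b_{jk}/d_k\,=\,-\,b_{kj}/d_j\qquad\text{for } j,k\leq r.
\end{equation}
In particular $b_{kk}=0$. Throughout, the matrix has \emph{full rank} $r$. We set $y_k=x^{b_k}$. The exchange relation is $x_kx_k'=P_k$, where
$$P_k\,=\,x^{\max(b_k,0)}+x^{\max(-b_k,0)}\,=\,x^{\max(-b_k,0)}\,(1+y_k).$$

The \emph{upper cluster algebra} $U$ consists of the real rational functions that are Laurent polynomials in every seed. It contains all cluster variables. By \cite[Sections 1 and 4]{BFZ}, full rank implies
\begin{equation}\label{eq:starfish}
U\,=\,\R[x_1^{\pm1},\ldots,x_n^{\pm1}]\cap U_1\cap\cdots\cap U_r,\qquad U_k\,=\,\R[\,x_k,\,x_k',\,x_j^{\pm1}:j\neq k\,].
\end{equation}
Put $Y=\Spec(U\otimes\C)$. Inverting $x_1,\ldots,x_r$ gives an open torus $T\subseteq Y$. Inverting all of them except $x_k$ gives the open subset $Y_k=\Spec(U_k\otimes\C)$. This is the smooth hypersurface $x_kx_k'=P_k$ in $\C^2\times(\C^*)^{n-1}$. The zero divisor of $x_k$ on $Y_k$ is smooth and reduced, and $y_k=-1$ on it. We write $Y^\circ=T\cup Y_1\cup\cdots\cup Y_r$. By \eqref{eq:starfish}, the ring of regular functions on $Y^\circ$ is $U\otimes\C$. The \emph{volume form}
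$$\Omega\,=\,\dlog x_1\wedge\cdots\wedge\dlog x_n$$
has neither zeros nor poles on $Y^\circ$.

The real locus $Y_\R$ is the set of $\R$-algebra homomorphisms $U\to\R$. It carries the coarsest topology in which all elements of $U$ are continuous. The \emph{positive part} $Y_{>0}$ is the positive orthant in $T_\R$. It is the same for all seeds, because mutation is subtraction-free.

A cluster algebra is \emph{locally acyclic} if its spectrum is covered by the spectra of acyclic cluster localizations \cite{Mul}. Thus every point $p$ admits a seed in which the mutable variables vanishing at $p$ span a quiver with no oriented cycle. In this case the cluster algebra equals $U$, and full rank implies that $Y$ is a smooth affine variety \cite{Mul}.

\subsection*{Positive Geometries}
We follow \cite{ABL} and \cite[Section 2]{Lam}. Let $X$ be an irreducible projective variety of dimension $n$, defined over $\R$. Let $X_{\geq0}\subset X_\R$ be a semialgebraic set that is the closure of its interior $X_{>0}$, and let $X_{>0}$ be an oriented $n$-manifold. The \emph{algebraic boundary} is the Zariski closure of $X_{\geq0}\backslash X_{>0}$. For each of its irreducible components $C$, the \emph{facet} $C_{\geq0}$ is the closure of the interior of $C\cap X_{\geq0}$ in $C_\R$, with the induced orientation.

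The pair $(X,X_{\geq0})$ is a \emph{positive geometry} if each $(C,C_{\geq0})$ is one, and there is a unique nonzero rational $n$-form with the following property. Its only poles are simple poles along the divisors $C$, and its residue along $C$ is the form of $(C,C_{\geq0})$. This is the \emph{canonical form}. An oriented point has canonical form $\pm1$. The geometries in this recursion are the \emph{faces}. The geometry is \emph{normal} if all these varieties are normal. It is \emph{simplex-like} if the canonical form has no zeros.

The nonnegative part of a normal projective toric variety is a normal simplex-like positive geometry \cite[Section 3]{Lam}. Its canonical form is the invariant form of the torus, and its faces are the nonnegative parts of the orbit closures.

\subsection*{Birational Geometry}
A vector $w\in\Z^n$ defines a \emph{monomial valuation}. Its value $w(f)$ on a Laurent polynomial $f$ is the minimum of $\langle w,m\rangle$ over the exponents $m$ of $f$. A pair $(X,\Theta)$ consists of a normal variety and an effective $\Q$-divisor such that $K_X+\Theta$ is $\Q$-Cartier. It is \emph{klt} if all log discrepancies are positive, and \emph{lc} if all are nonnegative. We use six standard facts.

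\begin{enumerate}
\item[(F1)] The invariant top form of a torus has order at least $-1$ along every prime divisor on every birational model. Equality holds exactly for the monomial valuations. See \cite[Section 2.3]{KM}.
\item[(F2)] If $(X,\Theta)$ is projective and klt, then $\bigoplus_{d\geq0}H^0(X,\lfloor d(K_X+\Theta)\rfloor)$ is finitely generated \cite[Corollary 1.1.2]{BCHM}.
\item[(F3)] If $(X,\Theta)$ is klt and $A$ is a Weil divisor, then the sheaf of algebras $\bigoplus_{d\geq0}\mathcal{O}_X(dA)$ is finitely generated \cite{BCHM}, \cite[Exercise 90]{KolEx}. Its Proj is normal and maps to $X$ by a projective birational morphism that contracts no divisor. This is an isomorphism where $A$ is Cartier, and the strict transform of $A$ is $\Q$-Cartier \cite[Lemma 6.2]{KM}.
\item[(F4)] If $(X,\Theta)$ is klt, then every effective $\Q$-Cartier Weil divisor on $X$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}.
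\item[(F5)] Let $(X,D)$ be lc, where $D=-\dv(\omega)$ for a rational top form $\omega$. Suppose that two components of $D$ contain a subvariety $E$ of codimension two in $X$. Then both are smooth at the generic point of $E$, and the residue of $\omega$ on each has a simple pole along $E$ \cite[Theorem 2.31 and Section 4.1]{Kol}.
\item[(F6)] A birational morphism from a quasi-projective variety to a smooth one is an open immersion if it contracts no divisor \cite[Section II.4.4]{Sha}.
\end{enumerate}

\section{Closed Positive Parts}\label{sec:closed}

All cluster variables are nonnegative at a point in the closure of $Y_{>0}$. The frozen variables are positive there, since they are units. Hence $Y_{>0}$ is closed precisely when no mutable variable vanishes at such a point.

\begin{prop}\label{prop:locac}
If the cluster algebra is locally acyclic, then $Y_{>0}$ is closed in $Y_\R$.
\end{prop}

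\begin{proof}
Let $p$ lie in the closure of $Y_{>0}$. Choose a seed in which $I=\{k:x_k(p)=0\}$ spans an acyclic quiver. Suppose $I$ is nonempty, and let $k$ be a sink of that quiver. One of the two monomials in $P_k$ involves no variable from $I$, so it is positive at $p$. The other is nonnegative at $p$. This contradicts $P_k(p)=x_k(p)\,x_k'(p)=0$. Thus $I$ is empty and $p\in Y_{>0}$.
\end{proof}

Closedness is strictly weaker than local acyclicity.

\begin{example}[Markov quiver]
Take $r=3$, frozen variables $s_1,s_2,s_3$, and
$$P_1=s_1x_2^2+x_3^2,\qquad P_2=s_2x_3^2+x_1^2,\qquad P_3=s_3x_1^2+x_2^2.$$
This cluster algebra has full rank. It is not locally acyclic, and it has no maximal green sequence. Its upper cluster algebra was computed in \cite{MM}. By \eqref{eq:starfish}, it contains
$$\ell\,=\,\frac{s_3x_1^2+x_2^2+s_2s_3x_3^2}{x_2x_3}\,=\,\frac{s_3x_2'+x_2}{x_3}\,=\,\frac{x_3'+s_2s_3x_3}{x_2}.$$
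On the divisor $x_1=P_1=0$ in $Y_1$ we have $s_1\ell^2=-(1-s_1s_2s_3)^2$. Therefore
$$h\,=\,\bigl(s_1\ell^2+(1-s_1s_2s_3)^2\bigr)/x_1$$
also lies in $U$. On $Y_{>0}$ we have $\ell^2\geq4s_2s_3$, and hence $x_1h\geq4s_1s_2s_3$. So $x_1$ does not vanish on the closure of $Y_{>0}$. By cyclic symmetry, $Y_{>0}$ is closed.
\end{example}

Closedness can also fail. Some upper cluster algebras of full rank are not finitely generated \cite{GHK}, and Theorem \ref{thm:closed} shows that their positive parts are not closed.

In the construction of $X$, we use closedness only through the next lemma.

\begin{lem}\label{lem:f}
If $Y_{>0}$ is closed, then some $f\in U$ satisfies $w(f)<0$ for all nonzero $w\in\Z^n$.
\end{lem}

\begin{proof}
Let $M\subset\Z^n$ be the set of all exponents that occur in elements of $U$. Suppose that a nonzero $w\in\R^n$ is nonnegative on $M$. Then every element of $U$ has a limit along the curve $(t^{w_1},\ldots,t^{w_n})$ as $t\to0^+$. These limits define a point $p\in Y_\R$ in the closure of $Y_{>0}$. All $w_j$ are nonnegative, because $x_j\in U$, and some $w_j$ is positive. For this index $x_j(p)=0$, a contradiction.

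Hence the origin is an interior point of the convex hull of $M$. The same then holds for a finite subset of $M$. A general linear combination $f$ of finitely many elements of $U$ contains all exponents in that subset.
\end{proof}

\section{From a Polytope to a Compactification}\label{sec:poly}

In this section and the next, we assume that $Y_{>0}$ is closed, and we fix $f$ as in Lemma \ref{lem:f}.

\begin{defn}
A primitive vector $v\in\Z^n$ is \emph{positive} if $\langle v,b_k\rangle>0$ for all $k$. It is \emph{negative} if $-v$ is positive. A finite set $V$ of positive and negative vectors is \emph{admissible} if
$$\Pi\,=\,\{\,m\in\R^n\,:\,\langle v,m\rangle\geq-1\text{ for all }v\in V\,\}$$
is bounded.
\end{defn}

Admissible sets exist. Indeed, full rank implies that the inequalities $\langle v,b_k\rangle>0$ define a nonempty open cone. Take $n$ linearly independent primitive vectors in this cone, together with their negatives. For the surface \eqref{eq:cubic}, we have $b_1=(0,2)$ and $b_2=(-2,0)$, and $V=\{\pm(-1,2),\pm(-2,1)\}$ is admissible.

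Fix an admissible set $V$. We keep those elements of $U$ whose exponents lie in dilates of $\Pi$:
$$R\,=\,\bigoplus_{d\geq0}R_d\,\tau^d\,\subset\,U[\tau],\qquad R_d\,=\,\{\,h\in U\,:\,v(h)\geq-d\text{ for all }v\in V\,\}.$$
This is a normal graded domain with $R_0=\R$. To see that it is finitely generated, we use a toric model as in \cite[Section 3]{GHK}.

\begin{lem}\label{lem:Z}
There is a smooth projective variety $Z\supset Y^\circ$ such that $\Delta=Z\backslash Y^\circ$ is a divisor with $\dv(\Omega)=-\Delta$. The components of $\Delta$ are given by monomial valuations, and these include all $v\in V$.
\end{lem}

\begin{proof}
Choose a smooth projective fan whose rays include $V$, the unit vectors $e_1,\ldots,e_r$, and their pairwise sums. We also require that no linear form $\langle\,\cdot\,,b_k\rangle$ takes both signs on a cone. Let $Z_0$ be the toric variety of this fan. Each $y_k$ is a morphism $Z_0\to\PP^1$.

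Let $H_k$ be the locus $y_k=-1$ inside the toric divisor of $e_k$. It is covered by toric charts $\C^a\times(\C^*)^{n-a}$ in which $y_k$ is a nontrivial character of the second factor. So $H_k$ is smooth, has codimension two, and is transverse to the other toric divisors. No cone contains both $e_j$ and $e_k$, because $e_j+e_k$ spans a ray. Hence the $H_k$ are pairwise disjoint.

Let $Z$ be the blow-up of $Z_0$ along $H_1\cup\cdots\cup H_r$, and let $\Delta$ be the strict transform of the toric boundary. The complement $Z\backslash\Delta$ lies over the union of the charts $\C\times(\C^*)^{n-1}$ given by the rays $e_k$, together with $T$. In the $k$th chart we blow up the ideal $\langle x_k,P_k\rangle$ and remove the strict transform of $\{x_k=0\}$. This adjoins the function $P_k/x_k=x_k'$, so the result is $Y_k$. Thus $Z\backslash\Delta=Y^\circ$. The formula for $\dv(\Omega)$ follows from (F1).
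\end{proof}

For a small rational number $\epsilon>0$, consider
\begin{equation}\label{eq:theta}
\Theta\,=\,-\dv(\Omega)+\epsilon\dv(f).
\end{equation}
On $Z$ this divisor is effective, since $f$ is regular on $Y^\circ$. It satisfies $K_Z+\Theta\sim_\Q0$. The log discrepancy of a prime divisor $E$ over $Z$ equals
\begin{equation}\label{eq:discrep}
1+\ord_E(\Omega)-\epsilon\,\ord_E(f).
\end{equation}
By (F1), either $1+\ord_E(\Omega)\geq1$, or $E$ is a monomial valuation. In the second case $1+\ord_E(\Omega)=0$ and $\ord_E(f)<0$. So, for small $\epsilon$, the number \eqref{eq:discrep} is positive for the finitely many relevant divisors on a log resolution of $\Delta+\dv(f)$. This shows that $(Z,\Theta)$ is klt. We fix such an $\epsilon$. Then \eqref{eq:discrep} is positive for all $E$.

\begin{prop}\label{prop:X}
The algebra $U$ is finitely generated, and $Y\backslash Y^\circ$ has codimension at least two. There is a normal projective variety $X\supset Y$, defined over $\R$, with these properties.
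\begin{enumerate}
\item[\rm(i)] The boundary $D=X\backslash Y$ is a union of prime divisors $D_v$, indexed by a subset of $V$. The divisor $D_v$ is defined over $\R$ and has valuation $v$.
\item[\rm(ii)] We have $\dv(\Omega)=-D$, the pair $(X,D)$ is lc, and \eqref{eq:theta} defines a klt pair $(X,\Theta)$.
\item[\rm(iii)] Every $D_v$ is $\Q$-Cartier.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Delta_w$ for the components of $\Delta$, and set $G=\sum_w g_w\Delta_w$. Here $g_w=1$ for $w\in V$. For the other $w$ we choose a positive integer $g_w$ such that $\langle w,\cdot\,\rangle\geq-g_w$ on $\Pi$. Then $H^0(Z,dG)=R_d\otimes\C$. For a small rational $\eta>0$, the pair $(Z,\Theta+\eta G)$ is klt, and $K_Z+\Theta+\eta G\sim_\Q\eta G$. By (F2), a Veronese subring of $R$ is finitely generated. Since $R$ is a domain, $R$ itself is finitely generated.

Let $X_0=\Proj(R\otimes\C)$. Every element of $U$ lies in some $R_d$. So $U$ is the degree zero part of $R[\tau^{-1}]$. Hence $U$ is finitely generated, and $Y$ is the open subset $\{\tau\neq0\}$ of $X_0$. Suppose $Y\backslash Y^\circ$ contains a prime divisor. Since $Y$ is normal and affine, some rational function has a pole along that divisor and along no other divisor of $Y$. This function is regular on $Y^\circ$, which contradicts \eqref{eq:starfish}.

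For $v\in V$, let $\mathfrak p_v\subset R\otimes\C$ be the homogeneous prime ideal spanned by the elements $h\tau^d$ with $v(h)>-d$. The intersection of these ideals is the principal ideal $\langle\tau\rangle$. So each component of $\{\tau=0\}$ is a divisor defined by some $\mathfrak p_v$. The valuation $v$ dominates the local ring of this divisor. That local ring is a discrete valuation ring, so its valuation is $v$. This proves (i) for $X_0$.

Every prime divisor of $X_0$ either meets $Y^\circ$ or is some $D_v$. Hence $\dv(\Omega)=-D$, and $(X_0,D)$ is lc by (F1). The divisor \eqref{eq:theta} on $X_0$ is effective, with the same coefficients as on $Z$. Its log discrepancies are the numbers \eqref{eq:discrep}. This proves (ii) for $X_0$.

Finally, apply (F3) to each $D_v$ in turn. These modifications are defined over $\R$. They are isomorphisms over $Y$, and they contract no divisor. The boundary remains the support of a Cartier divisor, so it remains the union of the $D_v$. Thus (i) and (ii) are preserved. A divisor that is already $\Q$-Cartier stays so. The last variety in this sequence is $X$.
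\end{proof}

\section{Why the Facets are Toric}\label{sec:toric}

Let $F_k$ be the closure in $X$ of the zero divisor of $x_k$ on $Y$, for $k\leq r$. Each component of $F_k$ meets $Y_k$. So $F_k$ is reduced, the function $y_k$ is the constant $-1$ on each of its components, and $F_j$ and $F_k$ share no component when $j\neq k$. For all $m\in\Z^n$,
\begin{equation}\label{eq:div}
\dv(x^m)\,=\,\sum_v\langle v,m\rangle D_v+\sum_{j=1}^r m_jF_j.
\end{equation}
Taking $m=e_k$, we see that $F_k$ is $\Q$-Cartier. The next lemma locates these divisors at infinity.

\begin{lem}\label{lem:sign}
Let $E$ be an irreducible subvariety of codimension two in $X$ that lies in $D$ and in some $F_k$. Then $E$ lies in a divisor $D_v$ with $v$ positive and in a divisor $D_w$ with $w$ negative.
\end{lem}

\begin{proof}
The local ring $\mathcal O$ of $X$ at $E$ is normal of dimension two, hence Cohen--Macaulay. Let $A$ and $B$ be effective $\Q$-Cartier divisors with no common component. Choose local equations $g$ and $h$ for Cartier multiples $aA$ and $bB$, and put
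$$(A\cdot B)\,=\,\frac{1}{ab}\,{\rm length}\,\mathcal O/\langle g,h\rangle.$$
This intersection number is symmetric and additive. It is positive if $A$ and $B$ both contain $E$, and zero otherwise. If $B$ is reduced, then $a\,(A\cdot B)$ is the sum of the orders of vanishing of $g$ at $E$ on the components of $B$ through $E$ \cite[Lemma A.2.7]{Ful}.

Since $b_{kk}=0$, the divisor of $y_k$ shares no component with $F_k$. The function $y_k$ is a nonzero constant on each component of $F_k$. Therefore $(\dv(y_k)\cdot F_k)=0$. By \eqref{eq:div}, this says
$$\sum_v\langle v,b_k\rangle\,(D_v\cdot F_k)\,+\,\sum_{j\neq k}b_{jk}\,(F_j\cdot F_k)\,=\,0\qquad\text{for }k=1,\ldots,r.$$
Divide the $k$th equation by $d_k$ and sum over $k$. The terms $(F_j\cdot F_k)$ cancel in pairs, by \eqref{eq:skew}. What remains is
$$\sum_{k=1}^r\sum_v\frac{\langle v,b_k\rangle}{d_k}\,(D_v\cdot F_k)\,=\,0.$$
All numbers $(D_v\cdot F_k)$ are nonnegative, and at least one is positive. The coefficient is positive when $v$ is positive, and negative when $v$ is negative. So both kinds of $v$ must contribute.
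\end{proof}

\begin{example}
The sign condition on $V$ matters. Let $Y$ be the product of the surface \eqref{eq:cubic} with $\C^*$, and compactify it as a cubic surface times $\PP^1$. The fiber over $0\in\PP^1$ has valuation $v=(0,0,1)$, which is neither positive nor negative. The divisors $F_1$ and $F_2$ run through the interior of that fiber. This interior is the surface \eqref{eq:cubic} rather than a torus.
\end{example}

Fix a boundary divisor $D_v$. Choose a basis $m_1,\ldots,m_n$ of $\Z^n$ with $\langle v,m_1\rangle=1$ and $\langle v,m_i\rangle=0$ for $i\geq2$. Set $t=x^{m_1}$ and $u_i=x^{m_i}$. Let $T_v$ be the torus with coordinates $u_2,\ldots,u_n$, and let $D_v^\circ=D_v\backslash\bigcup_{w\neq v}D_w$.

\begin{lem}\label{lem:chart}
The set $X_v=T\cup D_v^\circ$ is open in $X$. The map $(t,u):X_v\to\C\times T_v$ is an open immersion, and it sends $D_v^\circ$ into $\{0\}\times T_v$.
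\end{lem}

\begin{proof}
Since $F_k$ is $\Q$-Cartier, each component of $F_k\cap D_v$ has codimension two in $X$. By Lemma \ref{lem:sign}, it lies in a second boundary divisor. So $F_k$ does not meet $D_v^\circ$. Hence $X_v$ is the complement of all $F_k$ and all $D_w$ with $w\neq v$.

By \eqref{eq:div}, the $u_i$ are units on $X_v$, and $t$ is regular with divisor $D_v^\circ$. Thus $(t,u)$ is a morphism. It is an isomorphism on $T$. It does not contract $D_v^\circ$, because the divisor $\{t=0\}$ of $\C\times T_v$ also has valuation $v$. Now apply (F6).
\end{proof}

We need one criterion for recognizing toric varieties.

\begin{lem}\label{lem:criterion}
Let $W$ be a normal projective variety, and let $W^\circ\subseteq W$ be a dense open subset that is also open in a torus $T'$. Suppose that $W\backslash W^\circ$ is a union of prime divisors $W_i$, and that the invariant top form of $T'$ has a pole along each $W_i$. Then $W^\circ=T'$, and $W$ is a toric variety with torus $T'$, embedded in projective space by monomials.
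\end{lem}

\begin{proof}
By (F1), each $W_i$ is given by a monomial valuation $w_i$. Suppose that $T'\backslash W^\circ$ contains a prime divisor, with equation $g$. Let $u^m$ be a monomial that occurs in $g$. The function $u^m/g$ is regular on $W^\circ$. It is regular along each $W_i$, since $w_i(u^m)\geq w_i(g)$. So it is constant, and $g$ is a monomial. This is a contradiction.

Hence $T'\backslash W^\circ$ has codimension at least two. So the regular functions on $W^\circ$ are the Laurent polynomials, and the divisor class group of $W^\circ$ is zero. It follows that $W$ has a very ample divisor of the form $\sum_ia_iW_i$. Its sections are the Laurent polynomials $h$ with $w_i(h)\geq-a_i$ for all $i$. This space is spanned by monomials. Thus $W$ is the closure of the image of $T'$ under a birational monomial map, so it is a toric variety with torus $T'$. The divisors $W_i$ are invariant under $T'$, because their valuations are. Hence $W^\circ$ is invariant, and $W^\circ=T'$.
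\end{proof}

\begin{thm}\label{thm:toric}
Each $D_v$ is a normal projective toric variety with torus $D_v^\circ=T_v$. Its real structure is the standard one, and $X_v\simeq\C\times T_v$ over $\R$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:chart}, $D_v^\circ$ is an open subset of $T_v$, so it is smooth. Its complement in $D_v$ is the union of the intersections $D_v\cap D_w$. These have pure codimension one in $D_v$, because $D_w$ is $\Q$-Cartier. By (F5), $D_v$ is smooth at their generic points. So $D_v$ is regular in codimension one. It is Cohen--Macaulay by (F4). Hence $D_v$ is normal.

The basis $m_1,\ldots,m_n$ is unimodular, so
\begin{equation}\label{eq:res}
\Omega\,=\,\pm\dlog t\wedge\dlog u_2\wedge\cdots\wedge\dlog u_n.
\end{equation}
Thus $\Res_{D_v}\Omega$ is the invariant form of $T_v$. By (F5), it has a pole along every component of $D_v\backslash D_v^\circ$. Lemma \ref{lem:criterion} now applies. The functions $t$ and $u_i$ are real. So the open immersion in Lemma \ref{lem:chart}, which we now know to be surjective, is defined over $\R$. The same holds for the monomial embedding of $D_v$.
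\end{proof}

\section{Faces and Canonical Forms}\label{sec:faces}

We are ready to look at real points and to check the recursive definition.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Clearly (c) implies (b). If (b) holds, then $X_{\geq0}\backslash Y_{>0}$ lies in $X\backslash Y$. So $Y_{>0}=X_{\geq0}\cap Y_\R$ is closed in $Y_\R$, and (a) holds.

Now assume (a). Let $X$ be the variety in Proposition \ref{prop:X}, and let $X_{\geq0}$ be the closure of $Y_{>0}$ in $X_\R$. We orient $Y_{>0}$ by $\Omega$. By (a), we have $X_{\geq0}\cap Y_\R=Y_{>0}$. In the chart $X_v\simeq\C\times T_v$ of Theorem \ref{thm:toric},
\begin{equation}\label{eq:local}
X_{\geq0}\cap(X_v)_\R\,=\,\{\,t\geq0,\ u_2>0,\ \ldots,\ u_n>0\,\}.
\end{equation}
The real torus $(T_v)_\R$ is dense in $(D_v)_\R$, as it is in every normal toric variety. Each point of $(T_v)_\R$ is a limit of real points with $t<0$, and these are not in $X_{\geq0}$. So no point of $D_\R$ is an interior point of $X_{\geq0}$. Hence the interior of $X_{\geq0}$ is the manifold $Y_{>0}$, and its boundary is $X_{\geq0}\cap D_\R$. By \eqref{eq:local}, this boundary is Zariski dense in $D$. This proves property 1.

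Next we find the facets. Let $O$ be the interior of $D_v\cap X_{\geq0}$ in $(D_v)_\R$. By \eqref{eq:local}, the set $O\cap(T_v)_\R$ is the positive orthant of $T_v$. It is dense in $O$, because $(T_v)_\R$ is dense in $(D_v)_\R$. Therefore the facet on $D_v$ is the nonnegative part of the toric variety $D_v$. This is a normal positive geometry whose faces are toric. This proves property 3.

The form $\Omega$ has divisor $-D$. So it has no zeros, and its poles are simple and lie exactly along the algebraic boundary. By \eqref{eq:res} and \eqref{eq:local}, the triple $(X,X_{\geq0},\Omega)$ agrees in the chart $X_v$ with a toric variety, its nonnegative part and its canonical form. Hence $\Res_{D_v}\Omega$ is the canonical form of the facet, with the induced orientation.

Finally, any top form with at most simple poles along $D$, and no other poles, equals $g\,\Omega$ for a rational function $g$ without poles on $X$. Since $X$ is normal and projective, $g$ is constant. One residue determines this constant. So $\Omega$ is the unique canonical form. This proves property 2, and hence (c).
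\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lam}]
A locally acyclic cluster algebra equals its upper cluster algebra. Its positive part is closed by Proposition \ref{prop:locac}. Now apply Theorem \ref{thm:closed}.
\end{proof}

\section{Regions and Combinatorial Rank}\label{sec:regions}

We conclude with the Hodge-theoretic side of the story. Assume that $Y$ is smooth and $Y_{>0}$ is closed, as in Theorem \ref{thm:lam}. Brown and Dupont \cite{BD} attach a \emph{genus} and a \emph{combinatorial rank} to the pair $(X,D)$. Their sum is the dimension of the space $\Omega^n_{\log}(Y)$ of logarithmic top forms. The combinatorial rank is the Hodge number $h^{n,n}$ of $H^n(Y)$. If the genus is zero, then each relative $n$-cycle has a canonical form. It is the logarithmic form with the same image in the weight $2n$ quotient of $H^n(Y)$ as the Poincar\'e dual of the cycle, suitably normalized.

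Following \cite[Section 6]{ST}, a pair of genus zero with smooth complement is a \emph{positive arrangement} if $X$ and all components of $D$ are real and have smooth real points. Its \emph{regions} are the closures of the orientable components of $Y_\R$. The \emph{real combinatorial rank} is the dimension of the span of their canonical forms.

Every component of $Y_\R$ is oriented by $\Omega$. We label the orthants of $T_\R$ by vectors $\sigma\in(\Z/2)^n$, where $x_j$ has sign $(-1)^{\sigma_j}$. Let $\Gamma$ be the group generated by the involutions
$$\sigma\,\mapsto\,\sigma+\langle\sigma,b_k\rangle\,e_k,\qquad k=1,\ldots,r.$$
Counting real components by the orbits of such groups is a known technique; see \cite{GSV}.

\begin{cor}
The pair $(X,D)$ is a positive arrangement. Its combinatorial rank and its real combinatorial rank are both one. Its regions correspond to the orbits of $\Gamma$. Up to one global sign, the region given by an orbit of size $c$ has canonical form $c\,\Omega$.
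\end{cor}

\begin{proof}
The reality conditions follow from Theorem \ref{thm:toric}. The form $\Omega$ is logarithmic by (F1). Every logarithmic form has at most simple poles along $D$, so $\Omega^n_{\log}(Y)=\C\,\Omega$ by the argument in Section \ref{sec:faces}. The restriction map $H^n(Y)\to H^n(T)\simeq\Q(-n)$ is nonzero on $\Omega$. Hence the combinatorial rank is one and the genus is zero.

Removing $Y\backslash Y^\circ$ does not disconnect any component of the manifold $Y_\R$, because this set has codimension at least two. The remaining points outside $T_\R$ lie on the walls $\{x_k=0,\ y_k=-1\}$ in $Y_k$. Such a wall joins the orthants $\sigma$ and $\sigma+e_k$ exactly when $y_k$ is negative on them, that is, when $\langle\sigma,b_k\rangle=1$. So the regions correspond to the orbits of $\Gamma$.

Canonical forms are compatible with restriction from $Y$ to $T$, since restriction is a morphism of mixed Hodge structures. The orthants, oriented by $\Omega$, are translates of each other under the connected group $T$. So they have the same class in the locally finite homology of $T$, and this class has canonical form $\pm\Omega$. A region with $c$ orthants restricts to $c$ times that class.
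\end{proof}

For the cubic surface \eqref{eq:cubic}, the group $\Gamma$ is trivial. Its real locus has four regions, and each of them has canonical form $\Omega$.

\end{document}
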